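\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\sG}{\mathsf{G}}
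\newcommand{\sT}{\mathsf{T}}
\newcommand{\rhobar}{\bar{\rho}}

\begin{document}

\title[Anticyclotomic fine Selmer groups over CM fields]{Vanishing of $\mu$-invariants of anticyclotomic fine Selmer groups over CM fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a modular elliptic curve over a totally real field $F$, let $K/F$ be a CM extension, and let $p$ be an odd prime. Suppose that $F$ has at least two primes above $p$, not all of which split in $K$. Under an irreducibility hypothesis and a hypothesis on local $p$-torsion, we prove that the fine Selmer group of $E$ over the anticyclotomic tower of $K$ is cotorsion with vanishing $\mu$-invariant. There is no condition on the root number or on the reduction type at $p$. We deduce that the analogue of Conjecture A of Coates and Sujatha holds for a dense open set of $\Zp$-extensions of $K$. We also deduce that at supersingular primes the Selmer group over the compositum of all $\Zp$-extensions, which has positive corank, has $\mu$-invariant zero.
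\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In \cite{CS}, Coates and Sujatha proposed an analogue for elliptic curves of Iwasawa's $\mu=0$ conjecture. Their Conjecture A predicts that the fine Selmer group of an elliptic curve over the cyclotomic $\Zp$-extension of a number field is cofinitely generated over $\Zp$; in other words, it is cotorsion over the Iwasawa algebra and has $\mu$-invariant zero. Over $\Q$, Geng and Zhai \cite{GZ} have recently proved this for all but finitely many $p$. Over general number fields it remains open.

The same question may be asked over other towers. For an elliptic curve over $\Q$ and an imaginary quadratic field satisfying the Heegner hypothesis, Matar \cite{Matar} conjectured that the fine Selmer group over the anticyclotomic $\Zp$-extension is cofinitely generated over $\Zp$. What is known about this question, and about its analogue for a CM extension $K/F$, depends on the generic root number in the tower.

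When the root number is $+1$ and the reduction is ordinary, the full Selmer group is expected to be cotorsion. Its $\mu$-invariant can be bounded by combining the Euler system of Bertolini and Darmon \cite{BD} with Vatsal's theorem \cite{Vatsal}; see \cite{PW}, and \cite{Longo,Hung} for the corresponding tools over totally real fields. When the root number is $-1$, the Selmer group has positive corank, and one has to show that no large part of it is locally trivial modulo $p$. The existing approach uses the vanishing of the $\mu$-invariant of a $p$-adic $L$-function built on the ordinary locus \cite{Hsieh}; see for instance \cite{HL2}. It requires every prime of $F$ above $p$ to split in $K$.

In this paper we treat CM extensions which violate this splitting condition, for either root number. Write $Y(E/L)$ for the Pontryagin dual of the fine Selmer group of $E$ over $L$ (Definition \ref{def:fine}, with $S$ the set of primes dividing $p$ or the conductor), and $\widetilde K$ for the compositum of all $\Zp$-extensions of $K$.

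\begin{theorem}\label{thm:intro}
Let $E$ be a modular elliptic curve over a totally real field $F$, let $K/F$ be a CM extension, and let $p$ be an odd prime. Let $\p\neq\p'$ be primes of $F$ above $p$ such that $\p'$ does not split in $K$, and let $K_\infty$ be the anticyclotomic $\Zp^{[F_\p:\Q_p]}$-extension of $K$ unramified outside $\p$. Suppose that $E[p]$ is absolutely irreducible as a $G_K$-module, and that $E(K_v)[p]=0$ for each non-split prime $v\neq\p$ dividing $p$ or the conductor of $E$.
\begin{enumerate}[(i)]
\item For every $\Zp^e$-extension $L/K$ containing $K_\infty$, the module $Y(E/L)$ is torsion over $\Zp[[\Gal(L/K)]]$ and has $\mu$-invariant zero.
\item The module $Y(E/L)$ is finitely generated over $\Zp$ for all $L$ in a dense open subset of the space of $\Zp$-extensions of $K$.
\item If $E$ has good supersingular reduction at all primes above $p$, then the dual of $\Sel_{p^\infty}(E/\widetilde K)$ has rank $[K:\Q]$ and $\mu$-invariant zero.
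\end{enumerate}
\end{theorem}

Part (i) applies to $K_\infty$, to the full anticyclotomic $\Zp^{[F:\Q]}$-extension, and to $\widetilde K$. If $F\ne\Q$, a pair $\p,\p'$ exists for a set of primes $p$ of positive density. Our method does not apply when $F$ has only one prime above $p$, and it does not prove Conjecture A itself; see Section \ref{sec:matar}.

The theorem depends only on $E[p]$, so we may replace $E$ by any congruent Hilbert modular form. Since the fine Selmer group is locally trivial at $p$, that form is allowed to be wildly ramified at $p$. We use this freedom twice. At $\p'$, it lets us move $E[p]$ to a totally definite quaternion algebra whatever the root number. At $\p$, it lets us replace the $p$-adic $L$-function, which need not exist, by the toric periods of an entire smooth representation modulo $p$.

Sections \ref{sec:modules} and \ref{sec:selmer} contain the algebraic preliminaries. We construct the congruent forms in Section \ref{sec:congruent} and study their periods in Section \ref{sec:periods}. The main results are proved in Section \ref{sec:mu}.

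\subsection{Notation and Assumptions}\label{sec:notation}

Throughout, $p$ is odd, $F$ is totally real, and $K/F$ is a totally imaginary quadratic extension with character $\varepsilon$. We write $\Af$ for the finite adeles of $F$ and $\Af^v$ for the finite adeles away from $v$. A prime of $F$ is \emph{split} or \emph{non-split} according to its behavior in $K$. Let $\cO$ be the ring of integers of a finite extension of $\Q_p$, with uniformizer $\varpi$ and residue field $k$; we enlarge $\cO$ whenever convenient.

Fix a finite set $S$ of primes of $F$ containing those above $p$, and a two-dimensional representation $(\rhobar,V)$ of $G_F$ over $k$ which is unramified outside $S$ and has cyclotomic determinant. Put $a_v=\operatorname{tr}\rhobar(\Fr_v)$ for $v\notin S$. We always assume the following.

\smallskip
\noindent\textbf{(H.p)} There are primes $\p\ne\p'$ of $F$ above $p$ with $\p'$ non-split.

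\smallskip
\noindent\textbf{(H.mod)} The restriction $\rhobar|_{G_K}$ is absolutely irreducible, and $\rhobar$ arises from a cuspidal automorphic representation of $\mathrm{PGL}_2$ over $F$ of parallel weight two which is unramified outside $S$.

\smallskip
\noindent The next hypothesis is assumed only where it is mentioned.

\smallskip
\noindent\textbf{(H.tors)} We have $V^{G_{K_v}}=0$ for every non-split $v\in S\setminus\{\p\}$.

\smallskip
Let $K_S$ be the maximal extension of $K$ unramified outside $S$. We let $A$ denote any discrete $\cO[\Gal(K_S/K)]$-module which is cofree of corank two over $\cO$ and satisfies $A[\varpi]\simeq V$. It need not be geometric, nor extend to $G_F$.

If $L/K$ is a $\Zp^e$-extension, we write $\Gamma_L=\Gal(L/K)$, $\Lambda_L=\cO[[\Gamma_L]]$ and $\Omega_L=k[[\Gamma_L]]$, and $L_n$ denotes the fixed field of $\Gamma_L^{p^n}$. Locally constant functions are denoted by $C^\infty$. The ring $\Omega_L$ acts on $C^\infty(\Gamma_L,k)$ by $(\lambda f)(\gamma)=\int f(\gamma\gamma')\,d\lambda(\gamma')$.

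\section{Iwasawa modules modulo $p$}\label{sec:modules}

\subsection{Results on $\mu$-invariants}

The localization $\Lambda_{L,(\varpi)}$ is a discrete valuation ring whose residue field is the fraction field of $\Omega_L$. Thus for a finitely generated $\Lambda_L$-module $M$ of rank $r$ we have
\[
M_{(\varpi)}\simeq\Lambda_{L,(\varpi)}^{\,r}\oplus\bigoplus_{i=1}^s\Lambda_{L,(\varpi)}/\varpi^{m_i},\qquad m_i\geq1,
\]
and we put $\mu(M)=\sum m_i$. Reducing modulo $\varpi$ gives the following several-variable form of \cite[Lemma 2.2 and Corollary 2.3]{HL1}.

\begin{lemma}\label{lem:rs}
The $\Omega_L$-rank of $M/\varpi$ is $r+s$. In particular, it is at least $r$, with equality if and only if $\mu(M)=0$.
\end{lemma}

\begin{lemma}\label{lem:dense}
Let $0\ne f\in\Omega_L$. The surjections $a:\Gamma_L\to\Zp$ such that $a(f)\ne0$ in $k[[\Zp]]=k[[X]]$ form a dense open subset of the set of all surjections.
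\end{lemma}
\begin{proof}
Each coefficient of $a(f)$ is locally constant in $a$, so the set is open. Given a surjection $a_0$, choose a basis $\gamma_1,\dots,\gamma_e$ of $\Gamma_L$ with $a_0(\gamma_1)=1$ and $a_0(\gamma_i)=0$ for $i>1$, and put $X_i=\gamma_i-1$. Define $a(\gamma_i)=p^{m_i}$ with $m_1=0$, so that $a(X_i)=X^{p^{m_i}}$. Let $\prod X_i^{\alpha_i}$ be the monomial of $f$ with $(\alpha_e,\dots,\alpha_1)$ lexicographically least. If $p^{m_i}>\sum_{j<i}\alpha_jp^{m_j}$ for all $i$, its image has smaller degree than that of any other monomial of $f$. Hence $a(f)\neq0$, and such $a$ come arbitrarily close to $a_0$.
\end{proof}

\subsection{Results on invariant ideals}

We use the following case of Chai's rigidity theorem \cite[Theorem 4.3]{Chai}. Let $\mathcal X$ be a formal torus over $\bar k$, and let a connected reductive group $H$ over $\Q_p$ act on its rational character space with no trivial subquotient. Then a reduced irreducible closed formal subscheme of $\mathcal X$ which is stable under a compact open subgroup of $H(\Q_p)$ is a formal subtorus.

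\begin{lemma}\label{lem:chai}
Let $N$ be the additive group $p^a\cO_{F_\p}$, and let $I\subset k[[N]]$ be a nonzero ideal stable under $\cO_{F_\p}^\times$. Then $I$ contains $[x]-1$ for all $x$ in an open subgroup of $N$.
\end{lemma}
\begin{proof}
Each reduced irreducible component of the locus of $I$ in $\operatorname{Spf}\bar k[[N]]$ is stable under an open subgroup of $\cO_{F_\p}^\times$. By Chai's theorem it equals $\operatorname{Spf}\bar k[[N/N']]$ for a saturated subgroup $N'$, which is nonzero since $I\ne0$. An open subgroup of $\cO_{F_\p}^\times$ spans $F_\p$ over $\Q_p$, so $N'\otimes\Q_p$ is an $F_\p$-subspace and $N'=N$. Thus $I$ contains a power of the augmentation ideal. Finally, $([x]-1)^{p^b}=[p^bx]-1$.
\end{proof}

\section{Fine Selmer groups}\label{sec:selmer}

\subsection{The anticyclotomic tower}\label{subsec:tower}

Let $\sT$ be the torus $K^\times/F^\times$ over $F$, and let $\sT^c=\prod_{v\neq\p}\sT_v^c$ be the maximal compact subgroup of $\sT(\Af^\p)$. We have $\sT^c_v=\sT(F_v)$ for non-split $v$, and $\sT(\Af^\p)/\sT^c$ is free abelian on the split primes other than $\p$. For an open subgroup $W\subset\sT^c$, put
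\[
\cG_W=\sT(F)\backslash\sT(\Af)/W.
\]
As $\sT(F)$ is discrete and cocompact in $\sT(\Af)$, the group $\cG_W$ is compact, and every sufficiently small open subgroup of $\sT(F_\p)$ embeds in it with open image. So its torsion subgroup $\Delta_W$ is finite, and
\[
\Gamma:=\cG_W/\Delta_W\simeq\Zp^{[F_\p:\Q_p]}
\]
is independent of $W$. By class field theory $\Gamma=\Gal(K_\infty/K)$, and complex conjugation acts on $\Gamma$ by inversion. We write $\Omega=k[[\Gamma]]$, and $K_n$ for the layers of $K_\infty$.

Since $\sT(F)$ embeds in $\sT(F_\p)$, the map
\begin{equation}\label{eq:rational}
\sT(\Af^\p)/W\longrightarrow\cG_W
\end{equation}
is injective. Hence its image meets $\Delta_W$ exactly in $\sT^c/W$. It follows that the places of $K$ above $\p$ or above a split prime have infinite decomposition group in $\Gamma$, while all other places split completely in $K_\infty$.

\subsection{Residual and compact fine Selmer groups}

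\begin{definition}\label{def:fine}
For $K\subset L\subset K_S$ and $M\in\{V,A\}$, the fine Selmer group is
\[
R(L,M)=\ker\Big(H^1(K_S/L,M)\to\prod_{w\mid S}H^1(L_w,M)\Big),
\]
and $Y(L,M)$ is its Pontryagin dual. For a $\Zp^e$-extension $L/K$ we put $\cR(L)=\varprojlim R(L_n,V)$, the limit being under corestriction.
\end{definition}

Let $L/K$ be a $\Zp^e$-extension. Then $Y(L,M)$ is finitely generated over $\Lambda_L$. As $\Gamma_L$ is pro-$p$, hypothesis \textbf{(H.mod)} gives $V^{G_L}=0$. Similarly, $V^{G_{K_v}}=0$ implies $V^{G_{L_w}}=A^{G_{L_w}}=0$ for $w\mid v$.

If a place $v\mid S$ of $K$ has infinite decomposition group in $\Gamma_L$, choose $\gamma_v\neq1$ in that group acting trivially on the finite modules $V^{G_{L_w}}$ and $A^{G_{L_w}}/\varpi$. Let $\lambda_S\in\Omega_L$ be the product of the elements $\gamma_v-1$; it is nonzero. Since $\Gamma_L$ is abelian, $\gamma_v$ fixes every place above $v$, and it acts trivially on $H^1(D,V^{G_{L_w}})$ for every closed subgroup $D$ of the decomposition group.

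\begin{lemma}\label{lem:compact}
The $\Omega_L$-module $\cR(L)$ is torsion-free. It vanishes if and only if $Y(L,V)$ is $\Omega_L$-torsion.
\end{lemma}
\begin{proof}
Restriction identifies $H^1(K_S/L_n,V)$ with the $\Gal(L/L_n)$-invariants of $H^1(K_S/L,V)$. Evaluating on the characteristic functions of the groups $\Gal(L/L_n)$ therefore gives
\[
\Hom_{k[\Gamma_L]}\big(C^\infty(\Gamma_L,k),H^1(K_S/L,V)\big)=\varprojlim H^1(K_S/L_n,V).
\]
Let $\cR'$ be the submodule of homomorphisms with values in $R(L,V)$. By duality it is $\Hom_{\Omega_L}(Y(L,V),\Omega_L)$, which is torsion-free and vanishes exactly when $Y(L,V)$ is torsion. Clearly $\cR(L)\subset\cR'$. The kernel of $H^1(L_{n,w},V)\to H^1(L_w,V)$ is $H^1(L_w/L_{n,w},V^{G_{L_w}})$, which is zero if $v$ splits completely and is killed by $\gamma_v-1$ otherwise. Hence $\lambda_S\cR'\subset\cR(L)$.
\end{proof}

\begin{lemma}\label{lem:residual}
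Suppose that each place $v\mid S$ of $K$ with $V^{G_{K_v}}\ne0$ has infinite decomposition group in $\Gamma_L$. If $Y(L,V)$ is $\Omega_L$-torsion, then $Y(L,A)$ is $\Lambda_L$-torsion with $\mu$-invariant zero.
\end{lemma}
\begin{proof}
We have $H^1(K_S/L,V)=H^1(K_S/L,A)[\varpi]$, and the kernel of $H^1(L_w,V)\to H^1(L_w,A)$ is $A^{G_{L_w}}/\varpi$. So $\lambda_S\,R(L,A)[\varpi]\subset R(L,V)$. Thus $Y(L,A)/\varpi$ is $\Omega_L$-torsion, and Lemma \ref{lem:rs} applies.
\end{proof}

\begin{lemma}\label{lem:ascent}
Assume \textbf{(H.tors)} and $L\supset K_\infty$. If $Y(K_\infty,V)$ is $\Omega$-torsion, then $Y(L,V)$ is $\Omega_L$-torsion.
\end{lemma}
\begin{proof}
The kernel of $H^1(K_{\infty,w},V)\to H^1(L_w,V)$ is zero if $v$ splits completely in $K_\infty$, by \textbf{(H.tors)}. For the remaining $v\mid S$ it is killed by $\gamma_v-1$, and we may choose $\gamma_v$ with nontrivial image in $\Gamma$. So a nonzero element of $\Omega$ carries $R(L,V)^{\Gal(L/K_\infty)}$ into $R(K_\infty,V)$. Let $I$ be the prime ideal $\ker(\Omega_L\to\Omega)$. Then $Y(L,V)/I$ is $\Omega$-torsion, and Nakayama's lemma shows that the localization of $Y(L,V)$ at $I$ is zero.
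\end{proof}

\section{Congruent forms on definite quaternion algebras}\label{sec:congruent}

Let $\m$ be the maximal ideal $(\varpi,\,T_v-a_v)_{v\notin S}$ of the abstract Hecke algebra over $\cO$. We call a system of eigenvalues \emph{Eisenstein} if it is $\xi(v)(1+Nv)$ for a character $\xi$. By \textbf{(H.mod)} and the theorems of Chebotarev and Brauer--Nesbitt, the systems $(a_v)$ and $(\varepsilon(v)a_v)$ are distinct and not Eisenstein, even after finitely many primes are discarded.

The first step uses a wild type that is trivial modulo $\varpi$, a device found in \cite{Scholze,FS}.

\begin{lemma}\label{lem:supercuspidal}
The automorphic representation in \textbf{(H.mod)} may be chosen to be supercuspidal at $\p'$.
\end{lemma}
\begin{proof}
Let $I^+\subset\mathrm{PGL}_2(F_{\p'})$ be the pro-$p$ Iwahori subgroup, and let $\psi:I^+\to\mu_p\subset\cO^\times$ be an affine generic character. Every irreducible smooth representation containing $\psi$ is supercuspidal \cite[\S9]{GR}.

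Let $D$ be a quaternion algebra over $F$ which is split at all finite places and at exactly $i$ real places, where $i\in\{0,1\}$ has the parity of $[F:\Q]$. Since $F\neq\Q$, the associated Shimura sets or curves $X_U$ for $D^\times/F^\times$ are compact. Choose $U=\prod U_v$ hyperspecial outside $S$, with $U_{\p'}=I^+$, with $U_\p$ torsion-free, and with $U_v$ small for $v\in S\setminus\{\p'\}$. Let $U'\subset U$ be obtained by replacing $I^+$ with a small open normal subgroup contained in $\ker\psi$. By Jacquet--Langlands, $H:=H^i(X_{U'},\cO)_\m\ne0$.

The $p$-group $P=U/U'$ acts freely on $X_{U'}$, because $U_\p$ is torsion-free. Cohomology in degrees other than $i$ is Eisenstein. Hence $H$ is $\cO$-free with $H/\varpi=H^i(X_{U'},k)_\m$, and the Hochschild--Serre spectral sequence gives $H^1(P,H/\varpi)=0$. It follows that $H$ is free over $\cO[P]$. Its $\psi$-eigenspace is therefore nonzero, and a Hecke eigenvector in it gives the required representation.
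\end{proof}

Let $B$ be a totally definite quaternion algebra over $F$ containing $K$, and put $\sG=B^\times/F^\times\supset\sT$. For a compact open subgroup $U^\p\subset\sG(\Af^\p)$, define
\[
\Pi=C^\infty\big(\sG(F)\backslash\sG(\Af)/U^\p,\,k\big)[\m].
\]
This is a smooth representation of $\sG(F_\p)$ under right translation.

\begin{proposition}\label{prop:datum}
We can choose $B$ and $U^\p=\prod_{v\neq\p}U_v$ so that
\begin{enumerate}[(i)]
\item $B$ is split at $\p$ and at all finite primes outside $S$;
\item for $v\notin S$, the group $U_v$ is the image of the units of a maximal order containing $\cO_K\otimes\cO_{F_v}$;
\item $U_v\supset\sT^c_v$ for $v\in S\setminus\{\p\}$;
\item $\Pi\ne0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\pi$ be given by Lemma \ref{lem:supercuspidal}. Let $\Sigma$ be the set of non-split $v\in S\setminus\{\p,\p'\}$ for which $\pi_v$ has no nonzero $\sT(F_v)$-fixed vector. By the theorem of Tunnell and Saito \cite{Tunnell,Saito}, for $v\in\Sigma$ the representation $\pi_v$ is a discrete series, and its Jacquet--Langlands transfer does have such a vector. Let $B$ be the totally definite algebra whose set of finite ramified primes is $\Sigma$ or $\Sigma\cup\{\p'\}$, as parity dictates. Then $K$ embeds in $B$. Since $\pi_{\p'}$ is supercuspidal, in both cases $\pi$ transfers to a representation $\pi^B$ of $\sG$.

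Outside $S$, define $U_v$ using a maximal order of $B$ containing $\cO_K$. For $v\in S\setminus\{\p,\p'\}$ there is a nonzero vector of $\pi^B_v$ fixed by $\sT^c_v$; at split $v$, a translate of the newvector will do. Choose $U_v\supset\sT_v^c$ fixing it. Choose also a torsion-free $U_\p$ fixing a nonzero vector of $\pi^B_\p$. With $U^{\p'}=\prod_{v\neq\p'}U_v$, the space
\[
\mathcal A=C^\infty\big(\sG(F)\backslash\sG(\Af)/U^{\p'},\,k\big)_\m
\]
is nonzero. It suffices to find a nonzero vector in $\mathcal A$ fixed by $\sT(F_{\p'})$. Indeed, such a vector is fixed by a compact open $U_{\p'}\supset\sT(F_{\p'})$, and then $\mathcal A^{U_{\p'}}[\m]\neq0$.

The compact group $\sT(F_{\p'})$ is the product of a pro-$p$ group and a finite group $C$ of order prime to $p$. So it is enough to show that $\mathcal A^C\ne0$. Let $N\subset\sG(F_{\p'})$ be an open pro-$p$ subgroup normalized by $C$. As $U_\p$ is torsion-free, $NC$ acts freely on $\sG(F)\backslash\sG(\Af)/U^{\p'}$, with finitely many orbits. Hence $\mathcal A$ is an injective smooth representation of $NC$. The nonzero space $\mathcal A^N$ contains a character $\xi$ of $C$, so $\mathcal A$ contains its injective hull
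\[
\mathrm{Ind}_C^{NC}\xi\simeq C^\infty(N,k)\otimes\xi,
\]
where $C$ acts on $N$ by conjugation. Since $\sG$ is adjoint, each nontrivial element of $C$ has a centralizer of smaller dimension than $N$. Thus $C$ has a free orbit on $N$, and $C^\infty(N,k)$ contains every character of $C$. This gives $\mathcal A^C\neq0$.
\end{proof}

We fix such a choice for the rest of the paper.

\begin{remark}\label{rmk:strong}
A smooth $k$-valued function on $\sG(F)\backslash\sG(\Af)$ which factors through the reduced norm is a linear combination of functions $\xi\circ\Nrd$ with $\xi^2=1$, and these are Eisenstein. By strong approximation, a smooth function factors through the reduced norm as soon as it is invariant under $\mathrm{SL}_2(F_v)$ for one prime $v$ at which $B$ is split.
\end{remark}

\section{The non-vanishing of toric periods}\label{sec:periods}

Take $W=\sT(\Af^\p)\cap U^\p$ in \S\ref{subsec:tower}, and write $\cG=\cG_W$ and $\Delta=\Delta_W$. Define
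\[
\theta:\Pi\to C^\infty(\Gamma,k),\qquad\theta(\phi)(\gamma)=\sum_{t\in\cG,\ t\mapsto\gamma}\phi(t).
\]
This map commutes with translation by $\sT(F_\p)$. We will show that its image is large, using the following theorem of Cornut and Vatsal \cite[Corollary 2.10]{CV}. We write $\hat B=B\otimes_F\Af$ and $\hat K=K\otimes_F\Af$.

\begin{theorem}\label{thm:CV}
Let $H\subset\hat B^\times$ be a compact open subgroup, and let $\delta_1,\dots,\delta_r\in\hat K^\times$ have $\p$-components which are pairwise distinct modulo $K^\times F_\p^\times$. The following holds for all $g\in B_\p^\times$ whose class in $K^\times\backslash\hat B^\times/H$ lies outside a finite set. If $y_1,\dots,y_r\in\hat B^\times$ and $t_0\in\hat K^\times$ satisfy $\Nrd(y_i)=\Nrd(\delta_it_0g)$ for all $i$, then there is $t\in\hat K^\times$ with $y_i\in B^\times\delta_itgH$ for all $i$.
\end{theorem}

As in \cite{Vatsal,CV2}, the primes ramified in $K$ must be handled separately. By Proposition \ref{prop:datum}, the subgroup $\Delta_0=\sT^c/W$ of $\Delta$ is an elementary abelian $2$-group, with a basis given by uniformizers $\pi_{K,v}$ of $K_v$ for the primes $v\notin S$ ramified in $K$. For $\phi\in\Pi$ put
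\[
\phi^\sharp=\prod_v(1+\pi_{K,v})\,\phi,
\]
the product being over these primes.

\begin{lemma}\label{lem:sharp}
If $\phi^\sharp=0$, then $\phi=0$.
\end{lemma}
\begin{proof}
Suppose that $\phi_1$ is $U_v$-invariant, has eigenvalues $a_{v'}$ for almost all $v'$, and satisfies $(1+\pi_{K,v})\phi_1=0$. Then $\phi_1$ is invariant under the stabilizers of two adjacent vertices of the tree at $v$, and hence under $\mathrm{SL}_2(F_v)$. By Remark \ref{rmk:strong}, $\phi_1=0$. Now remove the factors one at a time.
\end{proof}

\begin{lemma}\label{lem:equidistribution}
Let $\phi\in\Pi$, and let $(g_j)$ be a sequence in $\sG(F_\p)$ which leaves every compact subset of $\sT(F_\p)\backslash\sG(F_\p)$. If $\theta(g_j\phi)=0$ for all large $j$, then $\phi=0$.
\end{lemma}
\begin{proof}
Let $\delta_1,\dots,\delta_r\in\hat K^\times$ represent $\Delta/\Delta_0$. The image of \eqref{eq:rational} meets $\Delta$ in $\Delta_0$, so the $\delta_i$ satisfy the hypothesis of Theorem \ref{thm:CV}. Choose $H$ fixing $\phi^\sharp$, and let $g$ lift $g_j$ for a large $j$. By assumption,
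\begin{equation}\label{eq:relation}
\sum_{i=1}^r\phi^\sharp(\delta_itg)=0\qquad\text{for all }t\in\hat K^\times.
\end{equation}
Let $t_0\in\hat K^\times$, and let $b\in\hat B^\times$ have reduced norm $1$. Apply Theorem \ref{thm:CV} with $y_1=\delta_1t_0gb$ and $y_i=\delta_it_0g$ for $i>1$. Comparing \eqref{eq:relation} at $t$ and at $t_0$ gives
\[
\phi^\sharp(\delta_1t_0gb)=\phi^\sharp(\delta_1t_0g).
\]
Put $\eta=\varepsilon(\Nrd g)$. By class field theory and the norm theorem for $B$, every $y\in\hat B^\times$ with $\varepsilon(\Nrd y)=\eta$ lies in $B^\times\delta_1t_0gb$ for some $t_0$ and $b$. Therefore
\[
\phi^\sharp+\eta\,(\varepsilon\circ\Nrd)\,\phi^\sharp
\]
factors through the reduced norm, and is a sum of Eisenstein eigenfunctions. Its two terms have the distinct non-Eisenstein eigenvalue systems $(a_v)$ and $(\varepsilon(v)a_v)$. So $\phi^\sharp=0$, and Lemma \ref{lem:sharp} finishes the proof.
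\end{proof}

The next proposition takes the place of the vanishing of an analytic $\mu$-invariant.

\begin{proposition}\label{prop:faithful}
No nonzero element of $\Omega$ annihilates $\theta(\Pi)$.
\end{proposition}
\begin{proof}
Identify $B_\p$ with $M_2(F_\p)$ so that $K_\p=F_\p[Z]$ with $Z=\left(\begin{smallmatrix}0&1\\ \beta&0\end{smallmatrix}\right)$. For large $a$, the map $x\mapsto\exp(xZ)$ identifies $N=p^a\cO_{F_\p}$ with an open subgroup of $\sT(F_\p)$, and also with an open subgroup of $\Gamma$.

Suppose that $\lambda\neq0$ annihilates $\theta(\Pi)$. Replacing $\lambda$ by $\lambda^{p^m}$, we may assume $\lambda\in k[[N]]$. Let $q=\#k$. Then $\lambda^{q^j}$ also annihilates $\theta(\Pi)$, and it is the push-forward of the measure $\lambda$ under $x\mapsto q^jx$. Put $g_j=\operatorname{diag}(q^j,1)$ and $u(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$. As $j\to\infty$,
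\[
g_j^{-1}\exp(q^jxZ)\,g_j=\exp\begin{pmatrix}0&x\\ q^{2j}\beta x&0\end{pmatrix}\longrightarrow u(x)
\]
uniformly for $x\in N$.

Fix $\phi\in\Pi$ and put $\phi'=\int_Nu(x)\phi\,d\lambda(x)$. Since $\phi$ is smooth, for large $j$ we have $\lambda^{q^j}(g_j\phi)=g_j\phi'$, and so
\[
\theta(g_j\phi')=\lambda^{q^j}\theta(g_j\phi)=0.
\]
The sequence $(g_j)$ leaves every compact set modulo $\sT(F_\p)$, because $g_j^{-1}Zg_j\to\infty$. Lemma \ref{lem:equidistribution} now gives $\phi'=0$.

Thus the annihilator of $\Pi$ in $k[[N]]$, acting through $u$, contains $\lambda$. Conjugating by diagonal matrices shows that it is stable under $\cO_{F_\p}^\times$. By Lemma \ref{lem:chai}, an open subgroup of $u(N)$ acts trivially on $\Pi$. The normal subgroup that it generates is the image of $\mathrm{SL}_2(F_\p)$. Remark \ref{rmk:strong} then gives $\Pi=0$, contradicting Proposition \ref{prop:datum}.
\end{proof}

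\section{The vanishing of $\mu$-invariants}\label{sec:mu}

\subsection{Classes with prescribed ramification}

Call a prime $\q\notin S$ of $F$ \emph{auxiliary} if it is inert in $K$ and $\rhobar(\Fr_\q)$ has eigenvalues $1$ and $-1$. Then $a_\q=N\q+1=0$ in $k$, and the prime of $K$ above $\q$ splits completely in $K_\infty(V)$. For a place $\fQ\mid\q$ of $\bar F$, let $\Fr_\fQ\in G_F$ be a Frobenius element and $I_\fQ$ the inertia group. Let
\[
\partial_\fQ:H^1(K_n,V)\to H^1(I_\fQ,V)=V(-1)
\]
be restriction. We need a form of the first reciprocity law of Bertolini and Darmon \cite{BD} in which the level at $p$ is arbitrary.

\begin{proposition}\label{prop:classes}
Let $\q$ be auxiliary, let $\nu\in\{\pm1\}$, and let $\phi\in\Pi$. For all large $n$ there exist a place $\fQ\mid\q$, a generator $e$ of the $\nu$-eigenline of $\Fr_\fQ$ in $V(-1)$, and a class $\kappa\in H^1(K_n,V)$ unramified outside $S\cup\{\q\}$, such that
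\[
\partial_\fQ(\gamma\kappa)=\theta(\phi)(\gamma)\,e\qquad\text{for all }\gamma\in\Gamma.
\]
\end{proposition}
\begin{proof}
Choose a torsion-free $U_\p$ fixing $\phi$. Put $U=U^\p U_\p$ and $\mathcal Y=\sG(F)\backslash\sG(\Af)/U$. Let $B'$ be obtained from $B$ by switching the invariants at $\q$ and at one real place. Let $X/F$ be the Shimura curve for $B'^\times/F^\times$ whose level is $U$ away from $\q$ and is given by the units of the maximal order at $\q$. Write $J=\mathrm{Pic}^0(X)$, and $w$ for the Atkin--Lehner involution at $\q$. We use the following standard facts; see \cite{Carayol} for (a), and \cite[\S1]{Nekovar} for an account of the \v{C}erednik--Drinfeld uniformization and of (b), (c) at arbitrary level.
\begin{enumerate}[(a)]
\item For $v\notin S\cup\{\q\}$, the variety $J$ has good reduction at $v$, and $\Fr_v^2-T_v\Fr_v+Nv=0$ on its $p$-adic Tate module.
\item Over $K_\q$, the curve $X$ has a regular semistable model with rational components. The vertex set of its dual graph is $\mathcal Y\times\Z/2$, compatibly with the Hecke operators away from $\q$. Both $w$ and the Frobenius of $F_\q$ act on the graph by the same involution, which translates the factor $\Z/2$. The adjacency operator is $T_\q w$.
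\item There are CM points $x_t\in X(K^{\mathrm{ab}})$, indexed by $t\in\cG$ and locally constant in $t$, on which $G_K$ acts by translation through the suitably normalized reciprocity map. For a suitable place $\fQ\mid\q$, each $x_t$ reduces to a smooth point of the component $(t,0)$.
\end{enumerate}

Let $\Phi$ be the component group of $J$ at $\fQ$, tensored with $\cO$. By (b) and Raynaud's description, $\Phi$ is the module of divisors on the dual graph having degree zero on each connected component, modulo the image of $N\q+1-T_\q w$. Since $N\q+1=a_\q=0$ in $k$, the function $(y,i)\mapsto\nu^i\phi(y)$ induces a homomorphism
\[
\phi_\nu:\Phi/\n\to k,\qquad\n=(\varpi,\ w-\nu,\ T_v-a_v:\ v\notin S\cup\{\q\}).
\]

Let $\mathcal T$ be the $p$-adic Tate module of $J$ tensored with $\cO$, and put $M=\mathcal T/\n$. By (a), each $g\in G_F$ satisfies on $M$ the characteristic polynomial of $\rhobar(g)$. The theorem of Boston, Lenstra and Ribet \cite{BLR} gives $M\simeq V^m$ for some $m\geq0$.

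As $J$ has toric reduction at $\fQ$, there is an exact sequence
\[
0\to\Phi\to H^1(I_\fQ,\mathcal T)=\mathcal T_{I_\fQ}(-1)\to\mathcal H(-1)\to0,
\]
where $\mathcal H$ is the first homology of the dual graph with coefficients in $\cO$. The Kummer class of a point of $J(K_\q)$ restricts on $I_\fQ$ to the image of that point in $\Phi$. By (b), the operator $\Fr_\fQ w$ acts as $1$ on $\Phi$ and as $N\q^{-1}$ on $\mathcal H(-1)$. These scalars are distinct modulo $\varpi$, so the sequence splits as a sequence of Hecke modules. Reducing modulo $\n$ gives an injection
\[
\Phi/\n\hookrightarrow M(-1)^{\Fr_\fQ=\nu}\simeq(ke)^m,
\]
where $e$ generates the $\nu$-eigenline of $V(-1)$. Every linear map $(ke)^m\to ke$ is induced by a $G_F$-homomorphism $M\to V$. So we may choose $\mathrm{pr}:M\to V$ inducing $\phi_\nu\cdot e$ on $\Phi/\n$.

The geometric components of $X$ are defined over an abelian extension $F'/F$. There is a prime $v\notin S\cup\{\q\}$ which splits completely in $F'$ and has $a_v\ne Nv+1$. Otherwise the semisimple representation $V|_{G_{F'}}$ would have a fixed vector, and $\rhobar$ would factor through $\Gal(F'/F)$. For large $n$, the divisor
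\[
P=(T_v-Nv-1)\sum_{\delta\in\Delta}x_\delta
\]
defines a point of $J(K_n)$. Let $\kappa$ be the image under $\mathrm{pr}$ of its Kummer class, divided by $a_v-Nv-1$. It is unramified outside $S\cup\{\q\}$ by (a). By (c),
\[
\partial_\fQ(\gamma\kappa)=\sum_{t\mapsto\gamma}\phi(t)\,e=\theta(\phi)(\gamma)\,e.\qedhere
\]
\end{proof}

We have no control over $\kappa$ at the places above $S$. None will be needed, as we pair it only with classes that vanish there.

\subsection{The residual fine Selmer group}

\begin{theorem}\label{thm:residual}
Under \textbf{(H.p)} and \textbf{(H.mod)}, the $\Omega$-module $Y(K_\infty,V)$ is torsion.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:compact} we must show that $\cR(K_\infty)=0$. Suppose that $s=(s_n)$ is a nonzero element. Let $H=\Gal(\bar F/K_\infty(V))$, a normal subgroup of $G_F$. Since the $s_n$ are compatible under corestriction, we may define a continuous homomorphism
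\[
\tilde s:H\to V\otimes_k\Omega,\qquad\tilde s(h)=\varprojlim_n\sum_{\gamma\in\Gal(K_n/K)}(\gamma s_n)(h)\otimes[\gamma].
\]
For $g\in G_K$ it satisfies
\begin{equation}\label{eq:equivariance}
\tilde s(ghg^{-1})=(\rhobar(g)\otimes[g])\,\tilde s(h).
\end{equation}

Fix $g_0\in G_K$ acting trivially on $V$ and having image $\gamma_0\ne1$ in $\Gamma$. It is central in $\Gal(K_\infty(V)/K)$, so it acts trivially on $H^1(K_\infty(V)/K_n,V)$. If $\tilde s$ were zero, each $s_n$ would lie in that group and $(\gamma_0-1)s$ would vanish. As $\cR(K_\infty)$ is torsion-free, $\tilde s\neq0$.

Let $c\in G_F$ be a complex conjugation. We claim that $\tilde s((ch)^2)\ne0$ for some $h\in H$. If not, then $\tilde s(chc)=-\tilde s(h)$ for all $h$. Replace $h$ by $g_0hg_0^{-1}$. Since $cg_0c$ acts trivially on $V$ and maps to $\gamma_0^{-1}$, equation \eqref{eq:equivariance} gives $([\gamma_0]-[\gamma_0^{-1}])\tilde s(h)=0$. This forces $\tilde s=0$, which proves the claim.

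The non-vanishing of $\tilde s((ch)^2)$ is detected in a finite Galois extension of $F$. By Chebotarev's theorem there are therefore an auxiliary prime $\q$ and a place $\fQ\mid\q$ with $\tilde s(\Fr_\fQ^2)\ne0$. The determinant gives a perfect pairing $\langle\ ,\ \rangle:V(-1)\times V\to k$, and $V(-1)$ is the sum of its two $\Fr_\fQ$-eigenlines. So for some sign $\nu$, with eigenvector $e$,
\[
\lambda:=\langle e,\tilde s(\Fr_\fQ^2)\rangle\in\Omega
\]
is nonzero. The group $G_K$ permutes the places above $\q$ transitively. By \eqref{eq:equivariance}, changing $\fQ$ and $e$ while keeping $\nu$ only multiplies $\lambda$ by a unit.

Let $\phi\in\Pi$, and take $n$, $\fQ$, $e$ and $\kappa$ from Proposition \ref{prop:classes}. For $\gamma_1\in\Gamma$, the local invariants of $\kappa\cup\gamma_1^{-1}s_n\in H^2(K_n,k(1))$ sum to zero. They vanish above $S$ because $s_n$ is locally trivial there, and outside $S\cup\{\q\}$ because both classes are unramified. The places of $K_n$ above $\q$ are permuted simply transitively by $\Gal(K_n/K)$. At these places, the pairing with an unramified class is given, up to a fixed sign, by pairing the residue with the value on Frobenius. Hence
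\[
0=\sum_{\gamma\in\Gal(K_n/K)}\big\langle\partial_\fQ(\gamma\kappa),\,(\gamma\gamma_1^{-1}s_n)(\Fr_\fQ^2)\big\rangle=\big(\lambda\,\theta(\phi)\big)(\gamma_1).
\]
Thus $\lambda$ annihilates $\theta(\Pi)$, contradicting Proposition \ref{prop:faithful}.
\end{proof}

\subsection{Consequences in characteristic zero}

\begin{theorem}\label{thm:main}
Assume \textbf{(H.p)}, \textbf{(H.mod)} and \textbf{(H.tors)}, and let $A$ be as in \S\ref{sec:notation}.
\begin{enumerate}[(i)]
\item For every $\Zp^e$-extension $L/K$ containing $K_\infty$, the module $Y(L,A)$ is $\Lambda_L$-torsion with $\mu$-invariant zero.
\item There is a dense open set of $\Zp$-extensions $L/K$, independent of $A$, for which $Y(L,A)$ is finitely generated over $\cO$.
\item We have $H^2(K_S/\widetilde K,V)=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \S\ref{subsec:tower} and \textbf{(H.tors)}, each $v\mid S$ with $V^{G_{K_v}}\neq0$ has infinite decomposition group in $\Gamma$. Part (i) thus follows from Theorem \ref{thm:residual} and Lemmas \ref{lem:ascent} and \ref{lem:residual}.

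For (ii), Lemma \ref{lem:ascent} provides a nonzero $f\in\Omega_{\widetilde K}$ annihilating $R(\widetilde K,V)$. Every finite place has infinite decomposition group in $\Gamma_{\widetilde K}$, and we multiply $f$ by the element $\lambda_S$ attached to $\widetilde K$. By Lemma \ref{lem:dense}, the image of $f$ in $\Omega_L$ is nonzero for a dense open set of $\Zp$-extensions $L$. No place above $S$ splits completely in such an $L$. Moreover $R(L,V)$ injects into $R(\widetilde K,V)$, so it is killed by $f$. Now apply Lemma \ref{lem:residual}.

For (iii), the groups $H^2(\widetilde K_w,V)$ vanish because $\widetilde K$ contains the cyclotomic $\Zp$-extension. As $V\simeq V^*(1)$, Poitou--Tate duality identifies the dual of $H^2(K_S/\widetilde K,V)$ with $\cR(\widetilde K)$. This is zero by Lemmas \ref{lem:ascent} and \ref{lem:compact}.
\end{proof}

Taking $A=E[p^\infty]$ gives parts (i) and (ii) of Theorem \ref{thm:intro}. Part (iii) is the following.

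\begin{corollary}\label{cor:supersingular}
In the setting of Theorem \ref{thm:intro}, suppose that $E$ has good supersingular reduction at all primes above $p$. Then the dual $\mathcal X$ of $\Sel_{p^\infty}(E/\widetilde K)$ has $\Lambda_{\widetilde K}$-rank $[K:\Q]$, and $\mu(\mathcal X)=0$.
\end{corollary}
\begin{proof}
For $w\mid p$ the field $\widetilde K_w$ is deeply ramified, so $H^1(\widetilde K_w,E)[p^\infty]=0$ by \cite[\S4]{CG} and the Selmer condition at $w$ is vacuous. For $w\nmid p$, the group $H^1(\widetilde K_w,A)$ is cofinitely generated over $\Zp$ and the decomposition group is infinite. Hence $\Sel_{p^\infty}(E/\widetilde K)$ has the same corank as $H^1(K_S/\widetilde K,A)$.

The global Euler characteristic formula \cite[Proposition 4.1]{Greenberg} gives
\[
\operatorname{corank}H^1(K_S/\widetilde K,M)=[K:\Q]+\operatorname{corank}H^2(K_S/\widetilde K,M),
\]
over $\Lambda_{\widetilde K}$ for $M=A$ and over $\Omega_{\widetilde K}$ for $M=V$. So $\mathcal X$ has rank at least $[K:\Q]$. On the other hand $\Sel_{p^\infty}(E/\widetilde K)[p]\subset H^1(K_S/\widetilde K,V)$, so Theorem \ref{thm:main}(iii) shows that $\mathcal X/p$ has rank at most $[K:\Q]$. Both assertions now follow from Lemma \ref{lem:rs}.
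\end{proof}

\begin{remark}
For fixed $E$ and $K$, the condition $E(K_v)[p]=0$ holds at the primes of bad reduction for all large $p$. At a prime $v\mid p$ of good reduction with $K_v/\Q_p$ unramified, it holds whenever $p$ does not divide the number of points of the reduced curve over the residue field of $K_v$. In particular it holds if such a prime is supersingular.
\end{remark}

\section{Relation to work of Matar}\label{sec:matar}

Over $\Q$ and under the Heegner hypothesis, Matar \cite{Matar} showed that his conjecture on the fine Selmer group is equivalent to a local statement: the Heegner points should generate a large submodule of the local points modulo $p$ at a prime above $p$. Global non-triviality of Heegner points modulo $p$ is not enough for this.

Our argument never examines CM points on $E$. When the generic root number of $E$ is $-1$, the local root numbers do not determine a totally definite quaternion algebra. Proposition \ref{prop:datum} corrects the parity at $\p'$, where the fine Selmer group is already locally trivial. Correcting it by raising the level at a new prime would add a local condition, and so would bound only a subgroup of the fine Selmer group. The parity cannot be corrected at $\p$ either, because Theorem \ref{thm:CV} requires $B$ to be split there.

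This is the only essential use of \textbf{(H.p)}: Theorem \ref{thm:residual} holds whenever a choice of $B$ and $U^\p$ as in Proposition \ref{prop:datum} exists. For root number $-1$, we do not treat the case in which $F$ has a single prime above $p$, which includes Matar's original setting, nor the case in which every prime above $p$ splits in $K$.

\end{document}
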